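\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin = 1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
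\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{subsection}

\title{Galois representations from the linking form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach Galois representations to torsion classes in the cohomology of orthogonal groups over $\Q$ of signature $(a,b)$, with $a$ and $b$ odd. When $a,b\geq 3$ and $a+b \geq 8$, these groups do not appear in the boundary of any Shimura variety. For strongly acyclic coefficients and large $p$, we prove that a non-Eisenstein mod $p$ Hecke eigensystem has a Galois representation unless its linking form is metabolic. We deduce a partial converse to a theorem of Venkatesh: if a derived Hecke operator acts freely, with odd rank, on the localized cohomology, then the eigensystem has a Galois representation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}
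Let $G$ be a semisimple group over $\Q$ whose defect $\delta = \rank G(\R) - \rank K_\infty$ is positive. The cohomology of its arithmetic subgroups is organized by three derived objects: the derived Hecke algebra of Venkatesh \cite{V}, the derived deformation ring of Galatius--Venkatesh \cite{GV}, and the spectral Hecke algebra of Feng \cite{Fe}. The global theorems on tempered classes in these papers all start from the assumption, inherited from Calegari--Geraghty \cite{CG}, that \emph{torsion classes have Galois representations}. For $\GL_n$ the existence of these representations was conjectured by Ash \cite{Ash} and proved by Scholze \cite{Sch}. For the orthogonal groups of positive defect it is open.

\begin{center}
\begin{tabular}{| l | l  l |}
\hline
\textbf{Group} & \textbf{Levi subgroup of} & \textbf{Reciprocity for torsion} \\
\hline
$\GL_n$ & $\Sp_{2n}$ & \cite{Sch} \\
$\Or(a,b) \times \GL_1$, $a,b$ odd & $\Or(a+1,b+1)$ & ? \\
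\hline
\end{tabular}
\end{center}

The constructions of \cite{Sch}, \cite{Box}, \cite{GK} place a torsion class on a Shimura variety, and then use $p$-adic geometry to find a congruent class in characteristic zero. They therefore need $G$ to be a factor of a Levi subgroup of a group of Hermitian type. In the second row this happens only if $\min(a,b)=1$ or, by an exceptional isogeny, if $(a,b)=(3,3)$. The functoriality of Treumann--Venkatesh \cite{TV} uses no Shimura variety, but it is tied to automorphisms of order $p$.

In this paper we construct Galois representations for a class of torsion eigensystems in the second row. The congruent class in characteristic zero is produced by Poincar\'e duality.

\subsection{The idea of the construction}
If a rational homology $3$-sphere bounds a rational homology ball, then its first homology group has square order. More precisely, its linking form is \emph{metabolic}: some subgroup equals its own orthogonal complement. This goes back to Hantzsche \cite{Han}, and is familiar from knot concordance \cite{CaG}. Read backwards, it says that a torsion invariant of a closed manifold can force every null-bordism to have rational cohomology.

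A locally symmetric space $Y$ for $\Or(a,b)$ has odd dimension, so its torsion cohomology has a linking form. A torus bundle over $Y$ lies in the boundary of a locally symmetric space $\wt{Y}$ for $\Or(a+1,b+1)$. We choose a level and a local system on $\wt{Y}$ so that, after localizing at a maximal ideal of the Hecke algebra, $\wt{Y}$ behaves as a null-bordism of $Y$. If the linking form is not metabolic, the localized cohomology of $\wt{Y}$ must then contain a rational class. Such a class is an automorphic form, and it has a Galois representation by endoscopic transfer to a general linear group.

The use of the boundary to construct Galois representations comes from \cite{HLTT} and \cite{Sch}. The principle that its integral cohomology governs congruences is Harder's \cite{Har}, and the linking forms of arithmetic manifolds were studied by Calegari--Venkatesh \cite{CV}. As far as we know, the use of the linking form as a Hecke-equivariant obstruction to bounding is new.

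\subsection{What is done in this paper?}
We have two goals:
\begin{enumerate}
\item To construct a Galois representation from a non-metabolic linking form.
\item To construct a Galois representation from a free action of a derived Hecke operator.
\end{enumerate}
The precise statements need some notation.

\subsubsection{The automorphic side}
Let $V$ be a quadratic space over $\Q$ of dimension $2n \geq 4$ and signature $(a,b)$, with $a,b$ odd, and let $G = \Or(V)$. Its locally symmetric spaces $Y(K)$ have dimension $ab = 2j_0+1$, and $\delta=1$. Write $\wt{V}$ for the sum of $V$ and a hyperbolic plane.

Fix integers $\mu_1 \geq \dots \geq \mu_n \geq 1$, and let $W_\mu$ be the representation of $G$ on traceless tensors of shape $\mu$. These are the \emph{strongly acyclic} coefficient systems, for which Bergeron--Venkatesh \cite{BV} proved exponential growth of torsion in the compact case. Let $k$ be a finite field of characteristic $p \geq p_0$, where $p_0$ depends only on $n$ and $\mu$ (Lemma \ref{lem: large p}). Let $\cO$ be the ring of Witt vectors of $k$, and $E=\cO[1/p]$. We require $K_p$ to be the stabilizer of a self-dual lattice, and take a $K_p$-stable $\cO$-lattice $W \subset W_\mu \otimes E$. At the other primes the level is arbitrary.

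Let $\m$ be a maximal ideal, with residue field $k$, of the Hecke algebra $\TT$ at good primes. If $\m$ is non-Eisenstein in the sense below, then $H^*(Y(K);W)_\m$ is finite, and there is a perfect linking form
\begin{equation}\label{eq: linking}
H^{j_0+1}(Y(K);W)_\m \times H^{j_0+1}(Y(K);W)_\m \rightarrow E/\cO.
\end{equation}

\subsubsection{The Galois side}
At each good prime $\ell$, the ideal $\m$ has a Hecke polynomial $F_{\m,\ell} \in k[X]$ of degree $2n$. All our Galois representations are continuous semisimple representations of $\Gal(\ol{\Q}/\Q)$. We say that $\ol{\rho}$ is \emph{attached to} $\m$ if $\ol{\rho}(\Frob_\ell)$ has characteristic polynomial $F_{\m,\ell}$ for almost all $\ell$.

For a Galois representation $\sigma$ over $\ol{k}$, let $F_{\sigma,\ell}$ be the characteristic polynomial of $\Frob_\ell$ on $\sigma \oplus \sigma^\vee$. We call $\m$ \emph{Eisenstein} if there is a non-zero $\sigma$ such that $F_{\sigma,\ell}$ divides $F_{\m,\ell}$ for almost all $\ell$. This is the shape of an eigensystem coming from a proper parabolic subgroup.

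\subsubsection{Summary of results}

\begin{thm}\label{thm: A}
Suppose that $\m$ is non-Eisenstein and that the linking form \eqref{eq: linking} is not metabolic. Then there is a representation $\ol{\rho} \colon \Gal(\ol{\Q}/\Q) \rightarrow \GL_{2n}(\ol{k})$ attached to $\m$. Moreover, for infinitely many quadratic characters $\psi$, the sum $\ol{\rho} \oplus \psi \oplus \psi$ is the reduction of the Galois representation of a cohomological discrete automorphic representation of $\Or(\wt{V})$.
\end{thm}

The hypothesis on the linking form holds whenever $H^{j_0+1}(Y(K);W)_\m$ has odd length, for instance when it is isomorphic to $k$. Nothing is assumed about the other degrees. In particular, the non-Eisenstein part of $H^{j_0+1}(Y(K);W)$ to which no Galois representation is attached has square order.

Now let $q \equiv 1 \pmod p$ be a good prime, and omit it from $\TT$. In \S \ref{ssec: TW level} we define a $\Z/p$-covering $Y_1(q) \rightarrow Y_0(q)$ and a Hecke operator $U_q$. Let $\eta \in H^1(Y_0(q);k)$ be the class of the covering. Cup product with such a class, on an eigenspace of $U_q$, is the operation from which the derived Hecke operators of \cite{V} and \cite{Fe} are built.

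\begin{thm}\label{thm: B}
Suppose that $\m$ is non-Eisenstein, and let $\n = (\m, U_q - \alpha)$ with $\alpha \in k^\times$, $\alpha \neq \pm 1$. If $H^*(Y_0(q); W/p)_\n$ is free of odd rank over the exterior algebra $k[\eta]/(\eta^2)$, then the conclusions of Theorem \ref{thm: A} hold.
\end{thm}

Working with trivial coefficients, Venkatesh \cite{V} assumes the existence of Galois representations, and deduces freeness over an exterior algebra on $\delta$ generators. Theorem \ref{thm: B} is an implication in the opposite direction.

\begin{remark}
These results fall short of full reciprocity for $G$. They say nothing about metabolic linking forms, or about weights with $\mu_n=0$, such as the trivial one. They give a representation over $\ol{k}$, not over the localized Hecke algebra. We also do not exhibit an eigensystem satisfying the hypotheses in the new signatures. Heuristically, each eigensystem occurs with the archimedean multiplicity $\binom{n-1}{(a-1)/2}$. So we expect, but do not prove, that odd length is typical when this number is odd. That is the case for $(a,b)=(5,3)$, $(9,3)$, $(9,5)$, and for every signature when $n$ is a power of $2$.
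\end{remark}

\subsection{Guide to the paper}
In \S \ref{sec: model} we explain informally how the topological model dictates our choices. The proofs do not depend on it.

In \S \ref{sec: cohomology} we define the linking form and state the results that we quote. In \S \ref{sec: construction} we construct the level and the local system on $\wt{Y}$, and in \S \ref{sec: comparison} we compare the boundary of $\wt{Y}$ with $Y(K)$. Both theorems are proved in \S \ref{sec: reciprocity}. Appendix \ref{sec: appendix} contains four elementary lemmas on quadratic forms.

\section{The topological model}\label{sec: model}

We would like the localized boundary of $\wt{Y}$ to be a single copy of $Y(K)$, up to metabolic terms. A second copy could cancel the first. Extra copies have three sources.

\begin{itemize}
\item \emph{The torus.} The relevant boundary stratum fibers over $Y(K)$, with fiber a torus of dimension $2n$. The cohomology of the fiber in degree $j$ is dual to that in degree $2n-j$, so only $j=n$ can contribute something non-metabolic. By Kostant's theorem, the local systems which occur in that degree have $\mu_n \geq 1$. This accounts for our assumption on the weight.

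\item \emph{The center of the Levi subgroup.} An eigensystem on the boundary has the form $\m \oplus \chi \oplus \chi^{-1}$ for a Dirichlet character $\chi$. The contributions of $\chi$ and $\chi^{-1}$ are dual to each other, so we take $\chi=\psi$ to be quadratic. The representation induced from $\psi$ at its conductor still counts $\m$ twice. But it is reducible, and each half counts $\m$ once.

\item \emph{The other cusps.} These cannot be avoided at a general level. We arrange that they all see $G$ at a level simpler than $K$, and argue by induction.
\end{itemize}

We need to vary $\psi$ for a further reason. A representation in which every element has $\psi$ as a double eigenvalue need not contain $\psi$, but we can split it off by comparing two choices of $\psi$.

\section{The linking form in arithmetic}\label{sec: cohomology}

\subsection{Some notation}
Let $Q$ be the quadratic form, and $(x,y) = Q(x+y)-Q(x)-Q(y)$. Put $\wt{V} = V \oplus \Q e \oplus \Q f$, where $e,f$ are isotropic and $(e,f)=1$. Objects belonging to $\wt{G} = \Or(\wt{V})$ carry a tilde. For a lattice $\Lambda$ in $V$ or $V_\ell$, we let $\wt{\Lambda}$ be the span of $\Lambda$, $e$ and $f$. The stabilizer of the line $\Q e$ is $P = MN$, where $N \cong V$ and $M = \GL_1 \times G$, with $t \in \GL_1$ acting by $e \mapsto te$, $f \mapsto t^{-1}f$.

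Fix a finite set $S$ of primes containing $2$ and $p$, and a lattice $L \subset V$ which is self-dual at $p$ and outside $S$. A \emph{level} is a compact open subgroup $K = \prod K_\ell \subset G(\A_f)$ with $K_\ell = \Or(L_\ell)$ for $\ell = p$ and for $\ell \notin S$. Let $D$ be the space of negative definite $b$-planes in $V_\R$, and
\[
Y(K) = G(\Q) \bs D \times G(\A_f)/K.
\]
We regard $Y(K)$ and $\wt{Y}(\wt{K})$ as orbifolds. We will have $p>2n+3$, so their isotropy groups have order prime to $p$, and Poincar\'e duality holds with $p$-adic coefficients.

The group $\Or(a) \times \Or(b)$ acts on the tangent space $\R^a \otimes \R^b$ of $D$ with determinant $\det^b \boxtimes \det^a$. Hence the orientation sheaf of $Y(K)$ is given by the character $\det$, while $\wt{Y}(\wt{K})$ is oriented, of dimension $2d$ with $d = j_0+1+n$.

Let $\TT$ be the tensor product, over $\ell \notin S$, of the Hecke algebras of $(G(\Q_\ell),K_\ell)$ with coefficients in $\cO$. The Satake isomorphism identifies the factor at $\ell$ with the ring of Laurent polynomials in $x_1, \dots, x_s$ invariant under permutations and inversions, where $s \in \{n-1,n\}$ is the Witt index of $V_\ell$. It is generated by the coefficients of
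\[
F_\ell(X) = (X^2-1)^{n-s} \prod_{i=1}^s (X-x_i)(X-x_i^{-1}),
\]
and $F_{\m,\ell}$ is the reduction of $F_\ell$ modulo $\m$. By the Cartan decomposition every double coset is stable under inversion, so $\TT$ is self-adjoint for Poincar\'e duality. The same remarks apply to $\wt{G}$.

\subsection{Coefficients}
Put $\lambda = (\mu_1-1, \dots, \mu_n-1, 0)$, and let $\wt{W}_\lambda$ be the representation of $\wt{G}$ on traceless tensors of shape $\lambda$. It has an invariant symmetric form. The representation $W_\mu$ is absolutely irreducible, and over $\ol{\Q}$ it is induced from either of the representations of $\SO(V)$ with highest weights $(\mu_1, \dots, \mu_{n-1}, \pm \mu_n)$. So it has a non-degenerate invariant pairing with values in $\det$, which is unique up to scaling, hence symmetric or alternating. Set $l_i = \mu_i+n-i$ and
\[
(c_0, \dots, c_{2n}) = (l_1, \dots, l_n, 0, -l_n, \dots, -l_1).
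\]

\begin{lemma}\label{lem: large p}
There is a constant $p_0 > \max(2n+3, l_1+1)$, depending only on $n$ and $\mu$, such that the following hold for $p \geq p_0$.
\begin{enumerate}
\item Up to scaling there is a unique $\Or(L_p)$-stable lattice $W \subset W_\mu \otimes E$, and a unique $\Or(\wt{L}_p)$-stable lattice $\wt{W} \subset \wt{W}_\lambda \otimes E$. In particular, the pairings above can be scaled to be perfect on $W$ and $\wt{W}$.
\item The group $H^j(N(\Z_p); \wt{W})$ is torsion-free, and $t \in \GL_1(\Z_p)$ acts on it by $t^{c_j-n}$. For $j=n$ it is isomorphic to $W$ as a representation of $\Or(L_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
After an unramified extension, $L_p$ becomes the split lattice. So we may fix models over $\Z$ for the split groups and their representations, and discard finitely many primes. For large $p$ the highest weight modules in question are irreducible modulo $p$. By Steinberg's restriction theorem, they remain irreducible and distinct on the $\F_p$-points of the spin group. A reflection exchanges the two constituents of $W_\mu$. Thus both reductions are absolutely irreducible, which gives (1).

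The cohomology of $N(\Z_p)$ is computed by the Koszul complex of the operators $\exp(y_i)-1$, where $(y_i)$ is a basis of its Lie algebra. For large $p$, these differ from the $y_i$ by commuting units. So the complex is isomorphic to the one computing Lie algebra cohomology, and its cohomology is torsion-free for large $p$. The remaining assertions can be checked after inverting $p$, by (1). They then follow from Kostant's theorem \cite{Kos}, because the sum of $\lambda$ and the half-sum of positive roots is $(l_1, \dots, l_n, 0)$.
\end{proof}

From now on $p \geq p_0$.

\subsection{Eigensystems on the boundary}\label{ssec: strata}
We recall the usual description of the Borel--Serre boundary \cite[\S V.2]{Sch}, \cite[\S\S 3--4]{NT}. Those references treat connected groups. The description of the Hecke action rests only on the Iwasawa decomposition, which also holds for $\Or(V_\ell)$. Everything in this subsection applies equally to $\wt{G}$.

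Each stratum belongs to the stabilizer $R$ of a non-zero isotropic flag, with largest member $I$, say. Let $N_R$ be the unipotent radical of $R$. The Levi quotient is
\[
M_R = M' \times \Or(V'), \qquad M' = \prod \GL_{m_i}, \qquad V' = I^\perp/I.
\]
The stratum is a disjoint union of pieces indexed by $g \in R(\A_f) \bs G(\A_f)/K$. Each piece is a bundle of nilmanifolds over the locally symmetric space of $M_R$ whose level is the image of $R(\A_f) \cap gKg^{-1}$. The Leray spectral sequences for $H^*$ and $H^*_c$ are equivariant for the constant term map from $\TT$ to the Hecke algebra of $M_R$. This map sends $F_\ell$ to the product of the Hecke polynomial of $\Or(V')$, the Hecke polynomials of the $\GL_{m_i}$ (with roots scaled by integral powers of $\ell$), and the reciprocals of the latter.

Consider an eigensystem of $M_R$ over $\ol{k}$ in the support of the $E_2$-page, for a local system given by a representation of $K_p$. Pass to a normal open subgroup of the level which is unchanged outside $S$, is pro-$p$ at $p$, and is a product over the factors of $M_R$. By Hochschild--Serre and d\'evissage, the eigensystem occurs at this level with coefficients in $\ol{k}$. By the K\"unneth formula, it is a product of eigensystems of the factors.

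Scholze's theorem \cite[Corollary V.4.3]{Sch} says that an eigensystem in the mod $p$ cohomology of $\GL_m$ over $\Q$ has a Galois representation, which matches its Hecke polynomial at every $\ell \neq p$ not dividing the level. By duality, the same is true with compact supports. So our eigensystem of $M_R$ gives a pair $(\sigma, F')$, where $\sigma$ is a Galois representation of dimension $\dim I$, and $F' = (F'_\ell)$ is the system of Hecke polynomials of an eigensystem of $\Or(V')$. The resulting eigensystem of $\TT$ has Hecke polynomials
\begin{equation}\label{eq: boundary polynomial}
F_{\sigma,\ell} \cdot F'_\ell \qquad (\ell \notin S).
\end{equation}

\subsection{Definition of the linking form}
For the rest of the paper, $\m$ is non-Eisenstein.

\begin{lemma}\label{lem: finite}
For every level $K$, the map $H^*_c(Y(K);W)_\m \rightarrow H^*(Y(K);W)_\m$ is an isomorphism of finite groups.
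\end{lemma}

\begin{proof}
By \eqref{eq: boundary polynomial}, the boundary cohomology vanishes at $\m$. So the map is an isomorphism. In characteristic zero, the map $H^*_c \rightarrow H^*$ factors through the space of square-integrable harmonic forms, which is the relative Lie algebra cohomology of the discrete spectrum \cite{BG}. As $a$ and $b$ are odd, the Cartan involution is outer, and exchanges the two constituents of $W_\mu$. So no unitary representation has cohomology with these coefficients \cite[II.6.12]{BW}.
\end{proof}

It follows that the Bockstein map $H^{i-1}(Y(K); W \otimes E/\cO)_\m \rightarrow H^i(Y(K);W)_\m$ is an isomorphism. Since $W \otimes W$ maps to the orientation sheaf, Poincar\'e duality gives a perfect pairing between $H^i(Y(K);W)_\m$ and $H^{ab+1-i}(Y(K);W)_\m$, with values in $E/\cO$.

\begin{defn}
The \emph{linking form} \eqref{eq: linking} is this pairing for $i=j_0+1$. It is \emph{metabolic} if some $\cO$-submodule equals its own orthogonal complement.
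\end{defn}

\subsection{Taylor--Wiles level}\label{ssec: TW level}
Let $q \in S$ be a prime with $q \equiv 1 \pmod p$, at which $L$ is self-dual. Choose isotropic $e_1, f_1 \in L_q$ with $(e_1,f_1)=1$. Let $K_0(q) \subset \Or(L_q)$ be the stabilizer of the line spanned by $e_1$ in $L_q/q$. The action on this line, followed by a fixed surjection $\F_q^\times \rightarrow \Delta := \Z/p$, is a character of $K_0(q)$. Let $K_1(q)$ be its kernel. We write $Y_i(q)$ for $Y(K)$ when $K_q = K_i(q)$.

Define $u,w \in G(\Q_q)$ to be trivial on the orthogonal complement of $e_1$ and $f_1$, with
\[
ue_1 = qe_1, \quad uf_1 = q^{-1}f_1, \qquad we_1 = qf_1, \quad wf_1 = q^{-1}e_1.
\]
Let $U_q = [K_i(q)\, u\, K_i(q)]$. The group $K_0(q)$ is the common stabilizer of $L_q$ and $u^{-1}L_q$. The involution $w$ exchanges these lattices, and inverts both the character and $u$. So $w$ normalizes $K_i(q)$, and conjugates $U_q$ to its adjoint.

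If $h$ and $u^{-1}hu$ both lie in $K_0(q)$, they have the same image in $\Delta$. Hence $U_q$ acts on $H^*(Y_0(q); W \otimes B)$, functorially in the $\cO[\Delta]$-module $B$, and it commutes with cup product by $\eta$. Using the same $e_1$, $u$ and $w$, we define $\wt{K}_i(q) \subset \Or(\wt{L}_q)$ and $\wt{U}_q$.

\subsection{Galois representations in characteristic zero}
Our remaining input is the following consequence of the literature. Fix an isomorphism $\ol{E} \cong \mathbf{C}$.

\begin{thm}\label{thm: char 0}
Suppose that an eigensystem $\Theta$ of $\wt{G}$ occurs, at some level, in the image of $H^*_c \rightarrow H^*$ with coefficients in $\wt{W}_\lambda \otimes \ol{E}$. Then $\Theta$ belongs to a cohomological discrete automorphic representation, and there is a Galois representation over $\ol{E}$ on which $\Frob_\ell$ has characteristic polynomial $\Theta(\wt{F}_\ell)$ for almost all $\ell$.
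\end{thm}

\begin{proof}
The first assertion follows from \cite{BG}, as in Lemma \ref{lem: finite}. After restriction to $\SO(\wt{V})$, the representation has a transfer to $\GL_{2n+2}$ which preserves the infinitesimal character and almost all Satake parameters \cite{Shin}. The transfer has an Arthur parameter $\boxplus_i \, \Pi_i \boxtimes S_{d_i}$, where $\Pi_i$ is cuspidal and self-dual, and is of orthogonal type if $d_i$ is odd \cite[Theorem 2.1]{CZ}. These results rest on the twisted trace formula and on \cite{Art}, whose remaining hypotheses are supplied by \cite{AGIKMS} and \cite{HD}.

The infinitesimal character is $\{\pm l_1, \dots, \pm l_n, 0, 0\}$. So each $\Pi_i$ is algebraic up to a twist. Either $\Pi_i$ is regular, or $d_i=1$ and $\Pi_i$ is weakly regular and of orthogonal type, hence odd. Every weakly regular, algebraic, odd, essentially self-dual cuspidal representation has a Galois representation \cite[\S 9]{FP}; see also \cite{Gol}, \cite{GK}. We take the direct sum of the Tate twists prescribed by the $d_i$.
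\end{proof}

\section{Construction of the null-bordism}\label{sec: construction}

Fix a level $K$. We treat two situations together.
\begin{itemize}
\item In \emph{Case A}, we put $S_0 = S \setminus \{p\}$.
\item In \emph{Case B}, we are given a prime $q \in S$ as in \S \ref{ssec: TW level}, with $K_q = K_i(q)$ for some $i \in \{0,1\}$. We put $S_0 = S \setminus \{p,q\}$.
\end{itemize}

\subsection{The level}
A lattice $\Lambda \subset V_\ell$ is \emph{integral} if $Q(\Lambda) \subset \Z_\ell$. We then write $\Gamma(\Lambda)$ for the kernel of the action of $\Or(\Lambda)$ on $\Lambda^\vee/\Lambda$. For each $\ell \in S_0$ there is an integral lattice $\Lambda_\ell$ with
\[
\Gamma(\Lambda_\ell) \subset K_\ell \subset \Or(\Lambda_\ell):
\]
multiply any $K_\ell$-stable lattice by a large power of $\ell$. Choose these lattices so as to minimize $\prod_{\ell \in S_0} \#(\Lambda_\ell^\vee/\Lambda_\ell)$, and call the minimum $\disc(K)$.

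\begin{defn}
Let $\wt{K}_\ell = K_\ell \cdot \Gamma(\wt{\Lambda}_\ell)$ for $\ell \in S_0$. In Case B, let $\wt{K}_q = \wt{K}_i(q)$. At all other primes, let $\wt{K}_\ell = \Or(\wt{L}_\ell)$. We abbreviate $\wt{Y} = \wt{Y}(\wt{K})$, and write $\partial$ for its Borel--Serre boundary.
\end{defn}

Choose representatives for $P(\Q_\ell) \bs \wt{G}(\Q_\ell)/\wt{K}_\ell$ at each $\ell$, with $1$ representing the trivial coset. Let $\mathcal{C}$ be the product of these sets. It is finite, since there is only one coset at $p$ and outside $S$. For $g \in \mathcal{C}$, let $K^g_M$ be the image of $P(\A_f) \cap g\wt{K}g^{-1}$ in $M(\A_f)$. Let $Z'$ be the prime-to-$p$ part of the profinite group $\widehat{\Z}^\times \subset \GL_1(\A_f)$, and put
\[
K^g = G(\A_f) \cap Z'K^g_M.
\]
This is a level for $G$. By Lemmas \ref{lem: cusps} and \ref{lem: cells}, we have $K^1_M = \widehat{\Z}^\times \times K$, so that $K^1=K$, and
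\begin{equation}\label{eq: disc drops}
\disc(K^g) < \disc(K) \quad \text{if $g_\ell \neq 1$ for some $\ell \in S_0$.}
\end{equation}

\subsection{The local system}
Let $r \notin S$ be a prime with $r \equiv (-1)^n \pmod 4$. Let $\psi$ be the quadratic character of conductor $r$, so that $\psi(-1) = (-1)^n$. Let $\mathcal{I}$ be the space of $\cO$-valued functions $\phi$ on the non-zero isotropic vectors of $\wt{L}_r/r$ which satisfy $\phi(tx) = \psi(t)\phi(x)$. Lemma \ref{lem: half} provides a direct summand $\tau$ of this representation of $\wt{K}_r$, with a perfect invariant symmetric form. Our local system on $\wt{Y}$ is
\[
\cV = \wt{W} \otimes_{\cO} \tau.
\]
It is self-dual. Since $N_R(\F_r)$ has order prime to $p$, the cohomology of the fibers in \S \ref{ssec: strata} is
\begin{equation}\label{eq: fiber}
H^j(N_R(\Z_p); \wt{W}) \otimes \tau^{N_R(\F_r)}.
\end{equation}

Let $\wt{\TT}$ be the Hecke algebra of $\wt{G}$ away from $S \cup \{r\}$. Let $\wt{\m} \subset \wt{\TT}$ be the maximal ideal whose Hecke polynomials are $(X - \psi(\ell))^2 F_{\m,\ell}$.

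\subsection{Choice of the auxiliary prime}

\begin{lemma}\label{lem: choice}
There are infinitely many primes $r$ as above with the following properties.
\begin{enumerate}
\item Suppose that an eigensystem of $M_R$ lies over $\wt{\m}$, and is in the support of the $E_2$-page for $H^*$ or $H^*_c$ of a stratum of $\partial$, with coefficients in $\cV$. Then its pair $(\sigma,F')$ has $\sigma = \psi$. In particular, $R$ is conjugate to $P$ and $F'_\ell = F_{\m,\ell}$.
\item For $g \in \mathcal{C}$, the localization $H^*(Y(K^g);W)_\m$ does not change if the Hecke operators at $r$ are omitted.
\end{enumerate}
\end{lemma}

\begin{proof}
Finitely many Hecke operators separate the maximal ideals which occur at the levels $K^g$. So (2) holds for all large $r$.

By Lemma \ref{lem: half}(2), $\mathcal{I}^{N_R(\F_r)}$ is the sum of a representation on which $M'(\F_r)$ acts trivially and one on which $\Or(V')(\F_r)$ acts trivially. Apply the argument of \S \ref{ssec: strata} to each summand. In the K\"unneth formula, the factor which acts trivially then has constant coefficients, and a level which does not depend on $r$. So there are finite sets $\Sigma$ and $\Sigma'$, independent of $r$, such that every pair in (1) has $\sigma \in \Sigma$ or $F' \in \Sigma'$. Every such pair satisfies
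\begin{equation}\label{eq: coincidence}
F_{\sigma,\ell} \cdot F'_\ell = (X-\psi(\ell))^2 F_{\m,\ell} \qquad (\ell \notin S \cup \{r\}).
\end{equation}

Since $\m$ is non-Eisenstein, we can choose distinct primes $\ell_\sigma \notin S$, for $\sigma \in \Sigma$, such that $F_{\sigma,\ell_\sigma}$ does not divide $F_{\m,\ell_\sigma}$. As $(X-1)^2$ and $(X+1)^2$ are coprime, there is a sign $\epsilon_\sigma$ such that $F_{\sigma,\ell_\sigma}$ does not divide $(X-\epsilon_\sigma)^2F_{\m,\ell_\sigma}$ either. By Dirichlet's theorem, infinitely many $r \equiv (-1)^n \pmod 4$ satisfy $\psi(\ell_\sigma) = \epsilon_\sigma$ for all $\sigma \in \Sigma$. For these $r$, equation \eqref{eq: coincidence} has no solution with $\sigma \in \Sigma$.

Now suppose that the same $F' \in \Sigma'$ solves \eqref{eq: coincidence} for two primes $r \neq r'$, together with $\sigma$ and $\sigma'$ respectively. By Chebotarev and Brauer--Nesbitt,
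\[
\sigma \oplus \sigma^\vee \oplus \psi' \oplus \psi' \cong \sigma' \oplus \sigma'^\vee \oplus \psi \oplus \psi.
\]
Hence $\sigma = \psi \oplus \sigma_0$ for some $\sigma_0$, and $F_{\m,\ell} = F_{\sigma_0,\ell} F'_\ell$. As $\m$ is non-Eisenstein, $\sigma_0=0$. Thus each element of $\Sigma'$ can violate (1) for at most one $r$.
\end{proof}

\section{Comparison with the boundary}\label{sec: comparison}

In this section $r$ is one of the primes of Lemma \ref{lem: choice}.

\subsection{The linking form of the boundary}

\begin{prop}\label{prop: boundary}
There are integers $m_g \geq 1$, with $m_1=1$, and an isomorphism
\begin{equation}\label{eq: boundary}
H^{*+n}(\partial; \cV)_{\wt{\m}} \cong \bigoplus_{g \in \mathcal{C}} H^*(Y(K^g);W)_\m^{\oplus m_g}.
\end{equation}
In particular, the left side is finite. The linking form on $H^d(\partial;\cV)_{\wt{\m}}$ is the orthogonal sum of unit multiples of the linking forms of the summands.
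\end{prop}

\begin{proof}
We first discard the other strata. Let $\partial_P \subset \partial$ be the stratum of $P$. It is open, since $P$ is a maximal parabolic subgroup. By Lemma \ref{lem: choice}(1), the compactly supported cohomology of every other stratum vanishes at $\wt{\m}$. So the first of the maps
\[
H^*_c(\partial_P;\cV)_{\wt{\m}} \rightarrow H^*(\partial;\cV)_{\wt{\m}} \rightarrow H^*(\partial_P;\cV)_{\wt{\m}}
\]
is an isomorphism, and by duality so is the second. The space $\partial_P$ is the disjoint union, over $g \in \mathcal{C}$, of torus bundles over
\[
Y_M^g = \big( \{\pm 1\} \bs \widehat{\Z}^\times \times G(\Q) \bs (D \times G(\A_f)) \big) / K^g_M.
\]
Different pieces are orthogonal, so we may study them one at a time.

Next we find which part of \eqref{eq: fiber} survives. The modulus character of $P$ is $|t|^{2n}$. So if $\GL_1(\Z_p)$ acts on the coefficients by $t^{c-n}$, then the character $\sigma$ of any eigensystem is, on inertia at $p$, the $(\pm c)$-th power of the mod $p$ cyclotomic character. For $j \neq n$ we have $0<|c_j|<p-1$, while $\psi$ is unramified at $p$. By Lemma \ref{lem: large p}(2) and Lemma \ref{lem: choice}(1), only the row $j=n$ survives localization at $\wt{\m}$.

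Similarly, $\sigma$ is unramified at $r$ on the part of $\tau^{N(\F_r)}$ where $\GL_1(\F_r)$ acts trivially, so this part does not survive. By Lemma \ref{lem: half}(3), what remains is a line on which $M(\F_r)$ acts by $\psi \boxtimes 1$. So the piece indexed by $g$ contributes to $H^{*+n}$ the localization of
\[
H^*(Y^g_M; \kappa \boxtimes W), \qquad \kappa(t) = t_p^{-n}\psi(t_r),
\]
at the maximal ideal given by $\sigma=\psi$ and $\m$.

Since $\psi(-1) = (-1)^n$, the character $\kappa$ of $\widehat{\Z}^\times$ is trivial on $-1$. The function $\kappa^{-1}$ therefore trivializes the corresponding local system, and it is a Hecke eigenvector for $\GL_1$ with $\sigma=\psi$. After this trivialization, we are localizing $H^*(Y^g_M;W)$ at $\m$ and at the trivial character of $\GL_1$. The Hecke operators of $\GL_1$ generate the finite quotient of $\widehat{\Z}^\times$ through which it acts. So the second localization amounts to taking invariants under $Z'$.

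As $-1 \in Z'$, the quotient $Y^g_M/Z'$ is a disjoint union of copies of $Y(K^g)$, indexed by the cokernel of the projection $Z'K^g_M \rightarrow \widehat{\Z}^\times$. Let $m_g$ be the number of copies; for $g=1$ there is one. Together with Lemma \ref{lem: choice}(2), this proves \eqref{eq: boundary}. Finiteness follows from Lemma \ref{lem: finite}.

Finally we compare the forms. The groups \eqref{eq: fiber} are torsion-free, so the same analysis applies to $\cV \otimes E/\cO$, compatibly with Bockstein maps. The Leray spectral sequence is multiplicative. Hence the pairing on each piece is induced by the pairing on the line in $\tau^{N(\F_r)}$, and by the cup product
\[
H^n(N(\Z_p);\wt{W}) \times H^n(N(\Z_p);\wt{W}) \rightarrow H^{2n}(N(\Z_p);\cO).
\]
The first is perfect by Lemma \ref{lem: half}(3), and the second by duality on the torus. As a pairing $W \times W \rightarrow \det$, the second is invariant under $\Or(L_p)$, so it is a unit multiple of the given one. Passing to the quotient by $Z'$ changes the form by a degree prime to $p$.
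\end{proof}

\subsection{The action of $U_q$}
Suppose that we are in Case B. Let $\alpha \in k^\times$ with $\alpha \neq \pm 1$, and put $\n = (\m, U_q-\alpha)$ and $\wt{\n} = (\wt{\m}, \wt{U}_q - \alpha)$.

\begin{prop}\label{prop: U}
There is an isomorphism of $\cO$-modules
\[
H^{*+n}(\partial;\cV)_{\wt{\n}} \cong \bigoplus_{g \in \mathcal{C},\ g_q=1} H^*(Y(K^g);W)_\n^{\oplus m_g}.
\]
For each $g$ in this sum, $K^g_q = K_q$.
\end{prop}

\begin{proof}
The last assertion is Lemma \ref{lem: cells}(3). The operator $\wt{U}_q$ is the correspondence of level $J = \wt{K}_q \cap u\wt{K}_qu^{-1}$ given by the maps $g \mapsto g$ and $g \mapsto gu$. Over $\partial_P$, its pieces are indexed at $q$ by the $J$-orbits of isotropic lines $x = g_q^{-1}\Q_q e$. The piece of $x$ joins the cusps given by the $\wt{K}_q$-orbits of $x$ and of $u^{-1}x$.

By Lemma \ref{lem: cells}, there are three $\wt{K}_q$-orbits, and $\wt{U}_q$ is triangular for the resulting decomposition of \eqref{eq: boundary}. Each diagonal block comes from a single $J$-orbit, that of $e$, $e_1$ or $f_1$. We represent these by $g_q=1$, and by the isometries exchanging the pair $(e,f)$ with $(e_1,f_1)$ or with $(f_1,e_1)$. Then $g_qug_q^{-1}$ lies in $M(\Q_q)$. It equals $u \in G(\Q_q)$ in the first case, and $q^{\pm 1} \in \GL_1(\Q_q)$ in the other two.

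By Lemma \ref{lem: cells}(3), each diagonal block is a correspondence of torus bundles which covers the Hecke correspondence of $g_qug_q^{-1}$ on $Y^g_M$. On the fibers it is given by isogenies of $q$-power degree. In terms of \eqref{eq: fiber}, pullback along such an isogeny is the identity, and the trace is multiplication by the degree. So the block is a power of $q$ times the Hecke operator of $g_qug_q^{-1}$.

Now recall that $q \equiv 1 \pmod p$. For $g_q=1$, the block is congruent to $U_q$ modulo $p$. In the other two cases, the proof of Proposition \ref{prop: boundary} shows that $q \in \GL_1(\Q_q)$ acts by $(q^{-n}\psi(q))^{\pm 1}$ times an operator of $p$-power order. So the only eigenvalue of these blocks modulo $p$ is $\psi(q) = \pm 1$, and they vanish after localizing at $\wt{U}_q - \alpha$.
\end{proof}

\section{Reciprocity}\label{sec: reciprocity}

\subsection{Formulation of the lifting theorem}
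The \emph{total length} of a finite graded $\cO$-module is the sum of the lengths of its graded pieces.

\begin{thm}\label{thm: lifting}
Suppose that there is a level $K$ for which one of the following holds.
\begin{itemize}
\item[(A)] The linking form on $H^{j_0+1}(Y(K);W)_\m$ is not metabolic.
\item[(B)] We have $K_q = K_i(q)$, and $H^*(Y(K);W)_\n$ has odd total length, where $\n = (\m, U_q-\alpha)$ and $\alpha \neq \pm 1$.
\end{itemize}
Then the conclusions of Theorem \ref{thm: A} hold.
\end{thm}

Case A is Theorem \ref{thm: A}. We begin with two reductions.

\subsubsection{Reduction to a minimal level}
Among the levels satisfying the hypothesis (with the same $K_q$, in Case B), choose one with $\disc(K)$ minimal. We apply \S \ref{sec: construction} to this level. By \eqref{eq: disc drops}, the hypothesis fails for every summand with $g \neq 1$ in Proposition \ref{prop: boundary} in Case A, and in Proposition \ref{prop: U} in Case B.

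\subsubsection{Reduction to the existence of a rational class}
We claim that it is enough to prove that
\begin{equation}\label{eq: goal}
H^*(\wt{Y};\cV)_{\wt{\m}}[1/p] \neq 0
\end{equation}
for every prime $r$ of Lemma \ref{lem: choice}. Indeed, the boundary cohomology at $\wt{\m}$ is finite, so these rational classes come from compactly supported ones. The local system $\tau$ becomes trivial at a smaller level. So Theorem \ref{thm: char 0} gives a Galois representation whose semisimplified reduction $\ol{\rho}_r$ has characteristic polynomials $(X-\psi(\ell))^2F_{\m,\ell}$ for almost all $\ell$. For two such primes $r \neq r'$, Chebotarev and Brauer--Nesbitt give
\[
\ol{\rho}_r \oplus \psi' \oplus \psi' \cong \ol{\rho}_{r'} \oplus \psi \oplus \psi.
\]
Hence $\ol{\rho}_r = \ol{\rho} \oplus \psi \oplus \psi$ for some $\ol{\rho}$, and $\ol{\rho}$ is attached to $\m$.

Suppose, then, that \eqref{eq: goal} fails. All terms of the exact sequence
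\begin{equation}\label{eq: LES}
\dots \rightarrow H^j_c(\wt{Y};\cV)_{\wt{\m}} \rightarrow H^j(\wt{Y};\cV)_{\wt{\m}} \rightarrow H^j(\partial;\cV)_{\wt{\m}} \rightarrow H^{j+1}_c(\wt{Y};\cV)_{\wt{\m}} \rightarrow \dots
\end{equation}
are finite. Since $\wt{Y}$ is oriented, $\cV$ is self-dual and $\wt{\TT}$ is self-adjoint, Poincar\'e duality gives perfect pairings
\begin{equation}\label{eq: duality}
H^j(\wt{Y};\cV)_{\wt{\m}} \times H^{2d+1-j}_c(\wt{Y};\cV)_{\wt{\m}} \rightarrow E/\cO.
\end{equation}
We derive a contradiction in each case.

\subsection{Checking Case A}
The restriction map $H^d(\wt{Y};\cV)_{\wt{\m}} \rightarrow H^d(\partial;\cV)_{\wt{\m}}$ is adjoint, up to sign, to the connecting map $H^d(\partial;\cV)_{\wt{\m}} \rightarrow H^{d+1}_c(\wt{Y};\cV)_{\wt{\m}}$, with respect to \eqref{eq: duality} and the linking form of $\partial$. So the orthogonal complement of the image of the first map is the kernel of the second. By exactness, this kernel is the image itself. Thus the linking form of $\partial$ is metabolic.

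By Proposition \ref{prop: boundary} and the minimality of $K$, it is the orthogonal sum of a metabolic form and a unit multiple of the linking form of $Y(K)$. By Lemma \ref{lem: cancel}, the linking form of $Y(K)$ is metabolic, contrary to hypothesis.

\subsection{Checking Case B}
The element $w$ normalizes $\wt{K}$, commutes with $\wt{\TT}$, and conjugates $\wt{U}_q$ to its adjoint. So \eqref{eq: duality} shows that $H^*(\wt{Y};\cV)_{\wt{\n}}$ and $H^*_c(\wt{Y};\cV)_{\wt{\n}}$ have the same total length. By \eqref{eq: LES}, the total length of $H^*(\partial;\cV)_{\wt{\n}}$ is even. By Proposition \ref{prop: U} and the minimality of $K$, it is odd. This contradiction proves Theorem \ref{thm: lifting}. \qed

\subsection{The derived Hecke operator}
We now prove Theorem \ref{thm: B}, by showing that (B) holds for one of $Y_0(q)$ and $Y_1(q)$.

Let $\zeta$ be a primitive $p$-th root of unity. Then $\cO' = \cO[\zeta]$ is a discrete valuation ring with uniformizer $\varpi = \zeta-1$ and residue field $k$. There is an exact sequence of $\cO[\Delta]$-modules
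\[
0 \rightarrow \cO \rightarrow \cO[\Delta] \rightarrow \cO' \rightarrow 0.
\]
It gives a long exact sequence relating the groups
\[
H^*(Y_0(q);W)_\n, \qquad H^*(Y_1(q);W)_\n, \qquad H^*(Y_0(q); W \otimes \cO')_\n,
\]
which are finite by Lemma \ref{lem: finite}. So it suffices to show that the third has odd total length.

Write the third group as a sum of modules $\cO'/\varpi^s$. Each contributes two dimensions to $H^*(Y_0(q); W \otimes \cO'/\varpi)_\n = H^*(Y_0(q);W/p)_\n$. The Bockstein map of $\cO'/\varpi^2$ has rank one on this plane if $s=1$, and is zero on it if $s>1$. On the other hand $p \in (\varpi^2)$, so $\cO'/\varpi^2 = k[\varpi]/(\varpi^2)$, and $m \in \Delta$ acts on this ring by $1+m\varpi$. The Bockstein map is therefore cup product with $\pm\eta$.

By hypothesis the cohomology is free over $k[\eta]/(\eta^2)$. So every $s$ equals $1$, and the total length equals the rank, which is odd. \qed

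\appendix

\section{Some algebra of quadratic forms}\label{sec: appendix}

For an isotropic vector $x$ and $v \perp x$, we use the Eichler transformation
\[
\varepsilon_x(v) \colon z \mapsto z + (z,x)v - (z,v)x - Q(v)(z,x)x.
\]
It is an isometry fixing $x$. If $x$ and $v$ lie in an integral lattice $\Lambda$, then $\varepsilon_x(v) \in \Gamma(\Lambda)$.

\subsection{Cancellation}

\begin{lemma}\label{lem: cancel}
Let $A$ and $B$ be finite $\cO$-modules with perfect $E/\cO$-valued forms, both symmetric or both alternating. If $A \perp B$ and $B$ are metabolic, then so is $A$.
\end{lemma}

\begin{proof}
Let $C \subset A \perp B$ and $C_0 \subset B$ be their own orthogonal complements. Inside $A \perp B$ we have $C_0^\perp/C_0 = A$. The submodule $(C \cap C_0^\perp) + C_0$ has orthogonal complement $(C + C_0) \cap C_0^\perp$, which is the same submodule. So its image in $A$ is its own orthogonal complement.
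\end{proof}

\subsection{The cusps at the bad primes}

\begin{lemma}\label{lem: cusps}
Let $\Lambda \subset V_\ell$ be integral, let $\Gamma(\Lambda) \subset K \subset \Or(\Lambda)$, and put $\wt{K} = K \cdot \Gamma(\wt{\Lambda})$. For $g \in \wt{G}(\Q_\ell)$, let $K^g_M$ be the image of $P(\Q_\ell) \cap g\wt{K}g^{-1}$ in $M(\Q_\ell)$.
\begin{enumerate}
\item The group $\Gamma(\wt{\Lambda})$ acts transitively on the isotropic $x \in \wt{\Lambda}$ with $(x,\wt{\Lambda}) = \Z_\ell$.
\item We have $K^1_M = \Z_\ell^\times \times K$.
\item If $g \notin P(\Q_\ell)\wt{K}$, there is an integral lattice $\Lambda' \subset V_\ell$ with $\#(\Lambda'^\vee/\Lambda') < \#(\Lambda^\vee/\Lambda)$ and
\[
1 \times \Gamma(\Lambda') \subset K^g_M \subset \Z_\ell^\times \times \Or(\Lambda').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $\Gamma(\wt{\Lambda})$ contains $\GL_1(\Z_\ell)$ and the exchange of $e$ and $f$. Write $x = se+tf+v$ with $v \in \Lambda$. If neither $s$ nor $t$ is a unit, choose $v' \in \Lambda$ with $(v,v')=1$. Applying $\varepsilon_e(v')$ replaces $s$ by the unit $s-1-Q(v')t$. So we may assume that $s=1$, and then $\varepsilon_f(-v)x=e$.

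(2) An element of $P(\Q_\ell) \cap \Or(\wt{\Lambda})$ has the form $\varepsilon_e(v) t h$, with $v \in \Lambda$, $t \in \GL_1(\Z_\ell)$ and $h \in \Or(\Lambda)$. It lies in $\wt{K}$ if and only if $h \in K \cdot \Gamma(\Lambda) = K$.

(3) Let $x \in \wt{\Lambda}$ be a primitive vector on the line $g^{-1}\Q_\ell e$. By (1), we have $(x,\wt{\Lambda}) = \ell^c\Z_\ell$ with $c \geq 1$. Let $\Lambda'$ be a complement to $\Z_\ell x$ in $x^\perp \cap \wt{\Lambda}$. By means of $g$, we view it as a lattice in $e^\perp/\Q_\ell e = V_\ell$. The second inclusion is then clear.

Choose $y \in \wt{\Lambda}$ with $(x,y) = \ell^c$, so that $\wt{\Lambda} = \Z_\ell x \oplus \Lambda' \oplus \Z_\ell y$. The Gram matrix shows that $\#(\Lambda^\vee/\Lambda) = \ell^{2c} \, \#(\Lambda'^\vee/\Lambda')$.

Finally, extend $h \in \Gamma(\Lambda')$ by the identity on $\Lambda'^\perp$, which contains $x$. If $z \in \wt{\Lambda}^\vee$, then its orthogonal projection to $\Lambda' \otimes \Q_\ell$ lies in $\Lambda'^\vee$, so $(h-1)z \in \Lambda'$. Thus $h \in \Gamma(\wt{\Lambda})$, which gives the first inclusion.
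\end{proof}

\subsection{Half of an induced representation}

\begin{lemma}\label{lem: half}
The representation $\mathcal{I}$ of $\wt{G}(\F_r)$ has a direct summand $\tau$ such that the following hold.
\begin{enumerate}
\item The representation $\tau$ has a perfect invariant symmetric form.
\item For $R$ as in \S \ref{ssec: strata}, $\mathcal{I}^{N_R(\F_r)}$ is the sum of a representation of $M_R(\F_r)$ trivial on $M'(\F_r)$ and one trivial on $\Or(V')(\F_r)$.
\item The module $\tau^{N(\F_r)}$ is the orthogonal sum of a representation trivial on $\GL_1(\F_r)$ and a line on which $M(\F_r)$ acts by $\psi \boxtimes 1$. The form is perfect on this line.
\end{enumerate}
\end{lemma}

\begin{proof}
Sums over $y$ run over one non-zero vector on each isotropic line. The form $\sum_y \phi(y)\phi'(y)$ on $\mathcal{I}$ is perfect and invariant. The operator
\[
(\Phi\phi)(x) = \sum_y \psi((x,y))\,\phi(y), \qquad \psi(0)=0,
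\]
is self-adjoint and equivariant. Its square has kernel $c(x,z) = \sum_y \psi((x,y)(y,z))$, which we compute in three cases.
\begin{itemize}
\item There are $r^{2n}$ isotropic lines not orthogonal to $x$, so $c(x,x) = r^{2n}$.
\item If $x$ and $z$ span an isotropic plane, some isometry fixes $z$ and multiplies $x$ by a non-square. So $c(x,z)=0$.
\item If $(x,z)=1$, take $y = z+v-Q(v)x$ with $v \perp x,z$. Then $c(x,z) = \sum_v \psi(-Q(v))$. This is zero, because a quadratic space of even dimension over $\F_r$ has a similitude with non-square multiplier.
\end{itemize}
Thus $\Phi^2 = r^{2n}$. Let $\tau$ be the kernel of $\Phi - r^n$. As $2r$ is a unit in $\cO$, it is an orthogonal direct summand of $\mathcal{I}$. This proves (1).

Let $I$ be the largest member of the flag of $R$. The group $N_R$ contains $\varepsilon_y(v)$ for all $y \in I$ and $v \in I^\perp$. These elements act transitively on the vectors of $I^\perp$ with a given non-zero image in $V'$. They also act transitively on the isotropic vectors with a given non-zero image in $I^\vee$: if $x$ and $x'$ are two of these, and $(x,y)=1$, then $\varepsilon_y(x'-x)x = x'$. So $M'$ acts trivially on the invariant functions supported in $I^\perp \setminus I$, and $\Or(V')$ acts trivially on those supported in the complement. This proves (2).

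Now take $R=P$. The invariant functions supported outside $I^\perp \setminus I$ have a basis $\phi_0, \phi_1$, where $\phi_0$ is supported on the line of $e$, with $\phi_0(e)=1$, and $\phi_1(x) = \psi((x,e))$. They span the $\psi$-eigenspace of $\GL_1(\F_r)$ in $\mathcal{I}^{N(\F_r)}$. Since $\Phi\phi_0 = \phi_1$, this plane meets $\tau$ in the line spanned by $r^n\phi_0+\phi_1$. The pairing of this vector with itself is $2r^{2n}$, a unit. This proves (3).
\end{proof}

\subsection{The cusps at $q$}

\begin{lemma}\label{lem: cells}
Let $\wt{K}_q = \wt{K}_i(q)$ and $J = \wt{K}_q \cap u\wt{K}_qu^{-1}$.
\begin{enumerate}
\item The group $\wt{K}_q$ has three orbits $C_{-1}, C_0, C_1$ on the isotropic lines of $\wt{V}_q$, containing $e_1$, $e$, $f_1$ respectively. We have $u^{-1}C_s \subset \bigcup_{s' \leq s} C_{s'}$.
\item Each set $C_s \cap uC_s$ is a single $J$-orbit.
\item For each of the lines of $e_1$, $e$, $f_1$, the stabilizer in $\wt{K}_q$ is the semidirect product of its intersections with the unipotent radical and with the Levi subgroup defined by $f_1$, $f$, $e_1$ respectively. For the line of $e$, the Levi factor is $\Z_q^\times \times K_i(q)$.
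\end{enumerate}
\end{lemma}

\begin{proof}
Let $L''$ be the orthogonal complement of $e_1$ and $f_1$ in $\wt{L}_q$. Write a primitive isotropic vector as $x = se_1 + tf_1 + z$, with $z \in L''$. Let $C_1$ be the set where $t$ is a unit, let $C_{-1}$ be the set where $t \equiv 0$ and $z \equiv 0 \pmod q$, and let $C_0$ be the rest. These sets are stable under $\wt{K}_q$. The formula $u^{-1}x = q^{-1}se_1 + qtf_1+z$ gives the inclusions in (1). It also shows that
\[
C_{-1} \cap uC_{-1} = C_{-1}, \qquad C_0 \cap uC_0 = \{s \equiv t \equiv 0\}, \qquad C_1 \cap uC_1 = \{s \equiv 0,\ z \equiv 0\}.
\]

The group $J$ contains $\Or(L'')$, and it contains $\varepsilon_{e_1}(qv)$ and $\varepsilon_{f_1}(qv)$ for $v \in L''$. The first set consists of the lines $\varepsilon_{f_1}(qv)e_1$, and the third of the lines $\varepsilon_{e_1}(qv)f_1$. In the second set $z$ is primitive. By Hensel's lemma, some $\varepsilon_{e_1}(qv)$ makes $s=0$, and then some $\varepsilon_{f_1}(qv)$ makes $t=0$. Finally $\Or(L'')$ moves $z$ to $e$, by Lemma \ref{lem: cusps}(1). This proves (2).

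The group $\wt{K}_q$ also contains $\varepsilon_{e_1}(v)$ for $v \in L''$, and these elements move every point of $C_s$ into $C_s \cap uC_s$. This completes (1).

For (3), write an element of $\Or(\wt{L}_q)$ preserving one of the three lines as the product of an integral Eichler transformation and an integral element of the Levi subgroup. In each case, one reads off that the product preserves the line of $e_1$ modulo $q$ if and only if both factors do, and that the Eichler transformation then fixes $e_1$ modulo $q$.
\end{proof}

\end{document}
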